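\documentclass{amsart}
\usepackage{amssymb, latexsym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\alg}{{\mathfrak A}}
\newcommand{\seqalg}{{\widehat \alg}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\V}{{\mathcal V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of Ryckman's spectral equivalence]{A direct proof of Ryckman's spectral equivalence for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryckman characterized the spectral measures of the Jacobi matrices
whose tail sums $\sum_{k>n} b_k$ and $\sum_{k>n}(a_k^2-1)$ belong to
$l^2_1\cap l^1$, or to $l^1_s$ with $s\geq1$. We give a short,
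self-contained proof of this theorem that relies on neither the Strong
Szeg\H{o} Theorem nor Baxter's Theorem. Eigenvalues are never removed,
and resonances need no separate cases.
\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. Let $J$ be the Jacobi matrix on $l^2(\N)$ with
diagonal entries $b_1,b_2,\ldots\in\R$ and off-diagonal entries
$a_1,a_2,\ldots>0$. It is assumed throughout that the series
\begin{equation}\label{tails}
\lambda_n:=-\sum_{k=n+1}^\infty b_k,\qquad
\kappa_n:=-\sum_{k=n+1}^\infty(a_k^2-1),\qquad n\geq0,
\end{equation}
converge, perhaps only conditionally. Then $a_n\to1$ and $b_n\to0$, so
the essential spectrum of $J$ is $[-2,2]$. We denote by $d\nu$ the
spectral measure of $J$ for the cyclic vector $\delta_1$. Its atoms are
the eigenvalues of $J$, and its monic orthogonal polynomials obey
\begin{equation}\label{recurrence}
P_{n+1}=(x-b_{n+1})P_n-a_n^2P_{n-1},\qquad P_0=1,\quad P_1=x-b_1.
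\end{equation}

Give $l^p_s$ the norm $(\sum_n(1+|n|)^s|\beta_n|^p)^{1/p}$. The symbol
$\seqalg$ stands either for $l^1_s$ with $s\geq1$, or for
$l^2_1\cap l^1$ with the sum of the two norms. In both cases the norm is
written $\|\cdot\|$. Let $\alg$ consist of the functions $f$ on
$\partial\D$ whose sequence $\hat f$ of Fourier coefficients is in
$\seqalg$. The variables $x$ and $z$ are always related by
$$x=z+z^{-1},$$
and in this way functions on $[-2,2]$ are viewed as functions of
$z=e^{i\theta}$. We write $d\nu\in\V$ when
\begin{enumerate}
\item the eigenvalues of $J$ form a finite subset of
$\R\setminus[-2,2]$, and
\item the restriction of $d\nu$ to $[-2,2]$ is
$$\bigl(\sqrt{2+x}\bigr)^l\bigl(\sqrt{2-x}\bigr)^r v_0(x)\,dx$$
for some $l,r\in\{\pm1\}$ and some $v_0$ with $\log v_0\in\alg$.
\end{enumerate}

Our purpose is to give a simpler proof of the following
result.\footnote{The proof in \cite{R1} reduces it to the Strong
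Szeg\H{o} Theorem and Baxter's Theorem. The reduction deletes rows and
columns of $J$, and tracks the $m$-function near $\pm2$ by means of
localized algebras, commutators with the Hilbert transform, and a case
analysis of resonances. None of this is needed here. The companion
theorem for $l^2_1$ alone \cite{R2}, which we do not treat, is the input
for the scattering theory of \cite{GKY}.}

\begin{theorem}[Ryckman \cite{R1}]\label{main}
The sequences \eqref{tails} satisfy $\lambda,\kappa\in\seqalg$ if and
only if $d\nu\in\V$.
\end{theorem}

Beyond the rudiments of Jacobi matrices (continued fractions and
Stieltjes inversion, see \cite{T}), we quote only one
theorem.\footnote{It is the usual consequence of Gelfand theory
\cite{GRS}. Young's inequality makes $\alg$ a Banach algebra. Its
characters are the evaluations at points of $\partial\D$, because
trigonometric polynomials are dense and the norms of $z^{\pm n}$ grow
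polynomially.}

\begin{theorem}[Wiener--L\'evy]\label{WL}
The space $\alg$ is closed under products. If $f\in\alg$ and $F$ is
analytic near $f(\partial\D)$, then $F\circ f\in\alg$.
\end{theorem}

Sections 2 and 3 lead from the parameters to the measure, Section 4 goes
the other way, and Section 5 completes the proof. For the forward
direction we run the Szeg\H{o} recursion from a large index, starting
with a polynomial built from the $P_n$ of $J$ itself. This polynomial may
vanish in $\D$, which allows for eigenvalues. It may also vanish at
$\pm1$, but such zeros persist under the recursion and can be divided out
before any limit is taken. For the converse we construct $P_n$ from
$d\nu$ by solving a linear equation, the Marchenko equation, with a
Neumann series. The tail sums are then read off from two Taylor
coefficients of $\log(z^nP_n)$.

The individual tools are known, and our contribution is the way they are
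combined. Lemma \ref{tail lemma} and the idea of solving the Geronimus
relations by contraction come from \cite{R1}; both are proved afresh
below. The $l^1$ estimate in Proposition \ref{limit} is the easy half of
Baxter's argument \cite{B}. The discrete Marchenko equation goes back to
\cite{CC,Gu}, and scattering theory was used in \cite{G,GC,GN} to study
$d\nu$ under absolute moment conditions on $a_n-1$ and $b_n$. The
approximation in Proposition \ref{measure} and the residue computation in
Proposition \ref{polynomials} are modelled on the theory of eventually
free matrices, for which see \cite{GC} and \cite[Section 2]{GI}. On the
circle, the link between recurrence coefficients and Fourier coefficients
of the scattering function is exploited in \cite{BIK,DO,GM}. The trace
expansion in Section 5 is familiar from sum rules \cite{KS}.

\section{The Geronimus Relations at Large Indices}

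We record some conventions. Sequences defined only for large $n$ are
extended by zero. For sequences indexed by $n\geq0$, the norm of
$\seqalg$ is monotone in the moduli of the entries and is not increased
by a left shift. Such a sequence is in $\seqalg$ exactly when its even
and odd subsequences are. Every function $f$ that we conjugate on
$\partial\D$ has real Fourier coefficients, so that $\bar f(z)=f(1/z)$.

The following estimate controls the quadratic terms in both directions of
the proof.

\begin{lemma}\label{tail lemma}
If $\beta,\gamma\in\seqalg$ and
$\eta_n=\sum_{k\geq n}|\beta_k\gamma_k|$ for $n\geq0$, then
$\|\eta\|\leq2\|\beta\|\|\gamma\|$.
\end{lemma}

\begin{proof}
For $t\geq0$, changing the order of summation gives
$$\sum_{n\geq0}(1+n)^t\eta_n\leq\sum_{k\geq0}(1+k)^{t+1}|\beta_k\gamma_k|.$$
For $l^1_s$, take $t=s$ and use $s+1\leq2s$. For $l^2_1\cap l^1$, take
$t=0$ and use Cauchy--Schwarz to get
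$\|\eta\|_{l^1}\leq\|\beta\|\|\gamma\|$. As $\eta$ is nonincreasing,
$(1+n)\eta_n\leq\|\eta\|_{l^1}$, and hence
$\|\eta\|_{l^2_1}\leq\|\eta\|_{l^1}$.
\end{proof}

From here to the end of Section 3 we assume that
$\lambda,\kappa\in\seqalg$.

\begin{proposition}\label{alpha}
There are $N\geq1$ and a sequence $\{\alpha_k\}_{k\geq2N-1}$ in
$\seqalg$, with values in $(-1,1)$, such that for
$n\geq N$\footnote{This variant of the Geronimus relations appears in
\cite{KN} and \cite[Section 13.2]{S}. We use it only as a change of
variables, and no measure on the circle is involved.}
\begin{equation}\label{geronimus}
\begin{split}
a_n^2&=(1+\alpha_{2n-1})(1-\alpha_{2n}^2)(1-\alpha_{2n+1}),\\
b_{n+1}&=\alpha_{2n}(1-\alpha_{2n+1})-\alpha_{2n+2}(1+\alpha_{2n+1}).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Define $t\in\seqalg$ by $t_{2n-1}=-\kappa_{n-1}$ and $t_{2n}=-\lambda_n$.
Then \eqref{geronimus} reads
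$$\alpha_k-\alpha_{k+2}=t_k-t_{k+2}+R_k(\alpha),\qquad k\geq2N-1,$$
where $R_k$ is a polynomial in $\alpha_k,\alpha_{k+1},\alpha_{k+2}$ that
has no constant or linear terms and depends only on the parity of $k$. So
it suffices to find a fixed point of
$$F(\alpha)_k=t_k+\sum_{i\geq0}R_{k+2i}(\alpha),\qquad k\geq2N-1.$$
For real sequences with $\|\beta\|,\|\gamma\|\leq\eps<1$ we have
$$|R_k(\beta)-R_k(\gamma)|\leq C\sum_{i,j=0}^2
\bigl(|\beta_{k+i}|+|\gamma_{k+i}|\bigr)|\beta_{k+j}-\gamma_{k+j}|.$$
By Lemma \ref{tail lemma},
$\|F(\beta)-F(\gamma)\|\leq C'\eps\|\beta-\gamma\|$ with $C'$ independent
of $N$ and $\eps$. Fix $\eps$ with $C'\eps\leq1/2$. Since $F(0)$ is a
tail of $t$, we can then fix $N$ with $\|F(0)\|\leq\eps/2$. Now $F$ is a
contraction of the closed $\eps$-ball into itself.
\end{proof}

For $n\geq N$ put $\tau_n=(1+\alpha_{2n-1})(z+\alpha_{2n})$ and
\begin{align*}
U_{2n}&=z^n\bigl(P_n-\tau_nP_{n-1}\bigr),\\
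U_{2n+1}&=z^{n+1}\bigl((z^{-1}-\alpha_{2n})P_n
-(1+\alpha_{2n-1})(1-\alpha_{2n}^2)P_{n-1}\bigr),
\end{align*}
with $P_n$ and $P_{n-1}$ evaluated at $x$. Each $U_k$ is a real
polynomial in $z$ of degree at most $k$.

\begin{lemma}\label{szego}
For $k\geq2N$ the Szeg\H{o} recursion
$U_{k+1}=U_k-\alpha_kz^{k+1}\bar U_k$ holds on $\partial\D$.
\end{lemma}

\begin{proof}
For $k=2n$ this is the identity
$z^{-1}\tau_n-\alpha_{2n}\bar\tau_n=(1+\alpha_{2n-1})(1-\alpha_{2n}^2)$.
For $k=2n+1$, relations \eqref{geronimus} and \eqref{recurrence} show
that the right-hand side is $z^{n+1}$ times
\begin{multline*}
\bigl(z^{-1}-\alpha_{2n+1}z-\alpha_{2n}(1-\alpha_{2n+1})\bigr)P_n-a_n^2P_{n-1}\\
=(x-b_{n+1}-\tau_{n+1})P_n-a_n^2P_{n-1}=P_{n+1}-\tau_{n+1}P_n,
\end{multline*}
as required.
\end{proof}

\section{Connecting $\alpha$ and $d\nu$}

The four choices of $l,r\in\{\pm1\}$ correspond to the four polynomials
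\begin{equation}\label{omega}
\omega(z)=(1+z)^{(1-l)/2}(1-z)^{(1-r)/2}.
\end{equation}
Let $d=\deg\omega$. On $\partial\D$ we have $|1\pm z|^2=2\pm x$, and
\begin{equation}\label{edge}
\bigl(\sqrt{2+x}\bigr)^l\bigl(\sqrt{2-x}\bigr)^r
=\frac{\sqrt{4-x^2}}{|\omega|^2},\qquad
\bar\omega=\pm z^{-d}\omega.
\end{equation}

\begin{proposition}\label{limit}
For one of the polynomials \eqref{omega}, the quotients $g_k=U_k/\omega$
are polynomials without zeros on $\partial\D$. They converge uniformly on
$\overline\D$ to a function $g\in\alg$ without zeros on $\partial\D$.
\end{proposition}

\begin{proof}
Suppose $P_N-\tau_NP_{N-1}$ vanishes at some $z\in\partial\D$. As $P_N$
and $P_{N-1}$ have no common zero, $P_{N-1}(x)\neq0$. So $\tau_N(z)$ is
real, which forces $z=\pm1$. At these points $dx/dz=0$, so the
$z$-derivative of $P_N-\tau_NP_{N-1}$ is
$-(1+\alpha_{2N-1})P_{N-1}(x)\neq0$ and the zero is simple. We can
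therefore choose $\omega$ so that $g_{2N}$ is a polynomial without zeros
on $\partial\D$. By Lemma \ref{szego} and \eqref{edge},
\begin{equation}\label{divided}
g_{k+1}=g_k\mp\alpha_kz^{k+1-d}\bar g_k.
\end{equation}
By induction, $g_k$ is a polynomial of degree at most $k-d$, and on
$\partial\D$
$$|g_k|\geq|g_{2N}|\prod_{j\geq2N}(1-|\alpha_j|)>0.$$

Equation \eqref{divided} also gives
$\|\hat g_{k+1}-\hat g_k\|_{l^1}=|\alpha_k|\,\|\hat g_k\|_{l^1}$. Since
$\alpha\in l^1$, the norms $\|\hat g_k\|_{l^1}$ are bounded and
$\sum_k\|\hat g_{k+1}-\hat g_k\|_{l^1}<\infty$. Thus $g_k$ converges
uniformly on $\overline\D$ to some $g$ obeying the same lower bound, and
the sequence
$$G_j:=\sup_k|\hat g_k(j)|\leq|\hat g_{2N}(j)|
+\sum_k|\hat g_{k+1}(j)-\hat g_k(j)|$$
is summable. Summing \eqref{divided} over $k$ and comparing coefficients,
we find
$$|\hat g(i+1)|\leq\sum_{j\geq0}G_j|\alpha_{i+j+d}|,\qquad i\geq2N.$$
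The right-hand side is a combination of left shifts of $|\alpha|$, so its
norm is at most $\|G\|_{l^1}\|\alpha\|$. Hence $g\in\alg$.
\end{proof}

\begin{proposition}\label{measure}
For some $c>0$, the measure $d\nu$ is the sum of
$c\,|\omega g|^{-2}\sqrt{4-x^2}\,dx$ on $[-2,2]$ and finitely many point
masses off $[-2,2]$.
\end{proposition}

\begin{proof}
For $n\geq N$, modify $J$ by adding $(1+\alpha_{2n-1})\alpha_{2n}$ to
$b_n$, replacing $a_n^2$ with $1+\alpha_{2n-1}$, and setting $a_k=1$ and
$b_k=0$ for $k>n$. The resulting spectral measures $d\nu_n$ have
uniformly bounded supports, and each of their moments eventually equals
that of $d\nu$. So $d\nu_n\to d\nu$ weakly.

Let $Q_n$ solve the recurrence in \eqref{recurrence} with $Q_0=0$ and
$Q_1=1$, so that $Q_nP_{n-1}-Q_{n-1}P_n=a_1^2\cdots a_{n-1}^2$. In the
continued fraction for $d\nu_n$, the free tail $1/(x-1/(x-\cdots))$
equals $z$ for $z\in\D$. The whole fraction is therefore the $n$th
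convergent $Q_n/P_n$ with $b_n$ replaced by $b_n+\tau_n$:
$$M_n(z):=\int\frac{d\nu_n(y)}{x-y}
=\frac{Q_n-\tau_nQ_{n-1}}{P_n-\tau_nP_{n-1}}.$$
The denominator is $z^{-n}\omega g_{2n}$. Consequently, for
$0<\theta<\pi$,
$$\frac1\pi\im M_n(e^{i\theta})=c_n\frac{\sqrt{4-x^2}}{|\omega g_{2n}|^2},
\qquad c_n=\frac{(1+\alpha_{2n-1})a_1^2\cdots a_{n-1}^2}{2\pi}.$$
By Stieltjes inversion, $d\nu_n$ is absolutely continuous on $(-2,2)$
with this density. It has no mass at $\pm2$, because at $z=\pm1$ the
function $M_n$ has at most a simple pole while $x\mp2$ has a double zero.
Off $[-2,2]$ it is carried by the points $x$ that come from zeros of
$g_{2n}$ in $\D$.

Since $a_n^2-1=\kappa_n-\kappa_{n-1}$ is absolutely summable, $c_n$ tends
to some $c>0$. Since $g$ does not vanish on $\partial\D$, it has finitely
many zeros in $\D$. The real points $x$ that come from them form a finite
set $E$ disjoint from $[-2,2]$. Let $\chi$ be continuous with compact
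support in $\R\setminus E$. As $g_{2n}\to g$ uniformly, for large $n$ the
support of $\chi$ carries no mass of $d\nu_n$ off $[-2,2]$, and
$$\int\chi\,d\nu=\lim_{n\to\infty}\int\chi\,d\nu_n
=c\int_{-2}^2\chi\,\frac{\sqrt{4-x^2}}{|\omega g|^2}\,dx.$$
Here we used dominated convergence, the weight in \eqref{edge} being
integrable. This identifies $d\nu$ on $\R\setminus E$.
\end{proof}

\section{The Marchenko Equation}

We now prepare for the converse. The first step is to solve a linear
equation whose kernel is small when $n$ is large.

\begin{lemma}\label{marchenko}
Let $S=\sum_k\sigma_kz^{-k}\in\alg$, with $\sigma_k$ real. For all large
$n$ there are power series $f_n$ and $\phi_n$, with real $l^1$
coefficients, such that
\begin{equation}\label{M}
\bar f_n-z^{2n+2}Sf_n=\phi_n\qquad\text{on }\partial\D,
\end{equation}
and such that for each fixed $i\geq0$ the coefficient of $z^i$ in
$\phi_n-1$ belongs to $\seqalg$ as a sequence in $n$.
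\end{lemma}

\begin{proof}
Write $m=2n+2$ and $f_n=1+\sum_{j\geq1}\xi_jz^j$. The left-hand side of
\eqref{M} contains no negative powers of $z$ precisely when
$$\xi_i=\sigma_{m+i}+\sum_{j\geq1}\sigma_{m+i+j}\xi_j,\qquad i\geq1.$$
For large $n$, all row and column sums of $(|\sigma_{m+i+j}|)_{i,j}$ are
at most $1/2$. The matrix $(\sigma_{m+i+j})_{i,j}$ then has norm at most
$1/2$ on both $l^1$ and $l^2$. So the Neumann series gives a real
solution $\xi\in l^1$ with
$\|\xi\|_{l^2}\leq2(\sum_{k>m}\sigma_k^2)^{1/2}$. Define $\phi_n$ by
\eqref{M}. By Cauchy--Schwarz, the coefficient of $z^i$ in $\phi_n-1$ has
modulus
$$\Bigl|\sigma_{m-i}+\sum_{j\geq1}\sigma_{m-i+j}\xi_j\Bigr|
\leq|\sigma_{m-i}|+2\sum_{k>m-i}\sigma_k^2.$$
As a sequence in $n$, this is in $\seqalg$ by Lemma \ref{tail lemma}.
\end{proof}

For the rest of this section let $d\nu\in\V$. Off $[-2,2]$, the measure
consists of finitely many masses $w_j>0$ at distinct points
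$x_j=z_j+z_j^{-1}$, where $z_j\in(-1,1)\setminus\{0\}$. Let
$B(z)=\prod_j(z-z_j)$. The function $-\log(\pi v_0|B|^2)\in\alg$ is real
and even in $\theta$, so it equals $h+\bar h$ for a power series
$h\in\alg$ with real coefficients. With $\omega$ as in \eqref{omega}, set
$$u=\omega Be^h.$$
Then $|u|^2=|\omega|^2/(\pi v_0)$ on $\partial\D$. By \eqref{edge}, every
polynomial $q$ satisfies
\begin{equation}\label{ac part}
\int_{-2}^2q\,d\nu=-\int_0^{2\pi}q(x)\frac{(z^{-1}-z)^2}{|u|^2}\,
\frac{d\theta}{2\pi}.
\end{equation}
Define
\begin{equation}\label{S}
S=\frac{\bar u}{u}+\rho,\qquad \rho(z)=\sum_j\frac{\rho_j}{z-z_j},\qquad
\rho_j=-\frac{2(1-z_j^2)^2}{w_jz_j^3u'(z_j)^2}.
\end{equation}
The constants $\rho_j$ are chosen so that the residues below cancel the
point masses. Since $\bar u/u=\pm z^{-d}(\bar B/B)e^{\bar h-h}$, Theorem
\ref{WL} shows that $S\in\alg$, and its coefficients are real. Let $f_n$
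and $\phi_n$ be given by Lemma \ref{marchenko}.

\begin{proposition}\label{polynomials}
For all large $n$, some nonzero constant multiple $p$ of $P_n$ satisfies
\begin{equation}\label{formula}
(1-z^2)z^np(x)=u\,\bigl(\phi_n+z^{2n+2}\rho f_n\bigr),\qquad z\in\D.
\end{equation}
\end{proposition}

\begin{proof}
On $\partial\D$ consider
$$W=z^{-n-1}u\bar f_n-z^{n+1}\bar uf_n.$$
By \eqref{M}, $z^{n+1}W$ equals the right-hand side of \eqref{formula}.
That function is analytic in $\D$ and continuous on $\overline\D$,
because $u(z_j)=0$. So the Fourier series of $W$ has no power below
$z^{-n-1}$. Since $W(1/z)=-W(z)$, it follows that $W$ is a linear
combination of the functions $z^{-k}-z^k$ with $1\leq k\leq n+1$. In
other words, $W=(z^{-1}-z)p(x)$ for a polynomial $p$ of degree at most
$n$, and this $p$ satisfies \eqref{formula}. Letting $z\to0$ shows that
its coefficient of $x^n$ is $u(0)\phi_n(0)$, which is nonzero for large
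$n$ because $\phi_n(0)\to1$.

It remains to show that $p$ is orthogonal to every polynomial $q$ of
degree less than $n$. Letting $z\to z_j$ in \eqref{formula} and using
\eqref{S}, we get
$$w_jp(x_j)=\frac{w_j\rho_ju'(z_j)z_j^{n+2}f_n(z_j)}{1-z_j^2}
=-\frac{2(1-z_j^2)z_j^{n-1}f_n(z_j)}{u'(z_j)}.$$
Now $z^{n-1}q(x)$ is a polynomial in $z$. Also $(1-z^2)/u$ is analytic in
$\D$ and continuous up to $\partial\D$, apart from simple poles at the
$z_j$. So \eqref{ac part}, the symmetry $z\mapsto1/z$, and the residue
theorem give
\begin{align*}
\int_{-2}^2pq\,d\nu
&=\int_0^{2\pi}(z^{-1}-z)q(x)
\Bigl(z^{n+1}\frac{f_n}{u}-z^{-n-1}\frac{\bar f_n}{\bar u}\Bigr)
\frac{d\theta}{2\pi}\\
&=2\oint_{\partial\D}\frac{(1-z^2)z^{n-1}q(x)f_n}{u}\,\frac{dz}{2\pi i}
=-\sum_jw_jp(x_j)q(x_j).
\end{align*}
Thus $\int pq\,d\nu=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
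Let $\lambda,\kappa\in\seqalg$. By Proposition \ref{measure} and
\eqref{edge}, $d\nu$ has the form in the definition of $\V$, with
$v_0=c/|g|^2$. By Proposition \ref{limit} and Theorem \ref{WL},
$\log v_0\in\alg$. Hence $d\nu\in\V$.

Conversely, let $d\nu\in\V$. The polynomial $z^nP_n(x)$ equals $1$ at
$z=0$. So for large $n$, Proposition \ref{polynomials} gives
\begin{equation}\label{log1}
\log\bigl(z^nP_n(x)\bigr)=\log\frac{u(z)}{(1-z^2)u(0)}
+\log\frac{\phi_n(z)}{\phi_n(0)}+O(z^3)\qquad\text{as }z\to0.
\end{equation}
The first term on the right does not depend on $n$. By Lemma
\ref{marchenko}, $\phi_n/\phi_n(0)=1+\beta_nz+\gamma_nz^2+O(z^3)$ with
$\beta,\gamma\in\seqalg$. The coefficients of $z$ and $z^2$ in the second
term are $\beta_n$ and $\gamma_n-\beta_n^2/2$, and both sequences are in
$\seqalg$.

On the other hand, $z^nP_n(x)=\det(1-zJ_n+z^2)$, where $J_n$ is the upper
left $n\times n$ corner of $J$. Therefore
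\begin{equation}\label{log2}
\log\bigl(z^nP_n(x)\bigr)=-z\tr J_n
-z^2\bigl(\tfrac12\tr J_n^2-n\bigr)+O(z^3).
\end{equation}
Comparing \eqref{log1} with \eqref{log2}, we see that each of
$$\tr J_n=\sum_{k\leq n}b_k,\qquad
\tfrac12\tr J_n^2-n=\sum_{k<n}(a_k^2-1)+\tfrac12\sum_{k\leq n}b_k^2-1$$
converges, and differs from its limit by a sequence in $\seqalg$. That
is, the sequences
$$\lambda_n\qquad\text{and}\qquad\kappa_{n-1}-\tfrac12\sum_{k>n}b_k^2$$
are in $\seqalg$. Then $b_n=\lambda_n-\lambda_{n-1}$ is in $\seqalg$, and
by Lemma \ref{tail lemma} so is $\sum_{k>n}b_k^2$. We conclude that
$\kappa\in\seqalg$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. Baxter, \emph{A convergence equivalence related to
polynomials orthogonal on the unit circle}, Trans. Amer. Math. Soc.
\textbf{99} (1961), 471--487.

\bibitem{BIK} N. H. Bingham, A. Inoue, and Y. Kasahara, \emph{An explicit
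representation of Verblunsky coefficients}, arXiv:1109.4513.

\bibitem{CC} K. M. Case and S. C. Chiu, \emph{The discrete version of the
Marchenko equations in the inverse scattering problem}, J. Math. Phys.
\textbf{14} (1973), 1643--1647.

\bibitem{DO} P. Deift and J. \"Ostensson, \emph{A Riemann--Hilbert
approach to some theorems on Toeplitz operators and orthogonal
polynomials}, arXiv:math/0504284.

\bibitem{GRS} I. Gelfand, D. Raikov, and G. Shilov, \emph{Commutative
Normed Rings}, Chelsea, New York, 1964.

\bibitem{G} J. S. Geronimo, \emph{A relation between the coefficients in
the recurrence formula and the spectral function for orthogonal
polynomials}, Trans. Amer. Math. Soc. \textbf{260} (1980), 65--82.

\bibitem{GC} J. S. Geronimo and K. M. Case, \emph{Scattering theory and
polynomials orthogonal on the real line}, Trans. Amer. Math. Soc.
\textbf{258} (1980), 467--494.

\bibitem{GI} J. S. Geronimo and P. Iliev, \emph{Bernstein--Szeg\H{o}
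measures, Banach algebras, and scattering theory}, arXiv:1408.0260.

\bibitem{GM} J. S. Geronimo and A. Mart\'{\i}nez-Finkelshtein, \emph{On
extensions of a theorem of Baxter}, arXiv:math/0508224.

\bibitem{GN} J. S. Geronimo and P. G. Nevai, \emph{Necessary and
sufficient conditions relating the coefficients in the recurrence formula
to the spectral function for orthogonal polynomials}, SIAM J. Math. Anal.
\textbf{14} (1983), 622--637.

\bibitem{GKY} L. Golinskii, A. Kheifets, and P. Yuditskii, \emph{On the
scattering problem in Ryckman's class of Jacobi matrices}, J. Spectr.
Theory \textbf{1} (2011), 111--121.

\bibitem{Gu} G. Sh. Guseinov, \emph{The determination of an infinite
Jacobi matrix from the scattering data}, Soviet Math. Dokl. \textbf{17}
(1976), 596--600.

\bibitem{KN} R. Killip and I. Nenciu, \emph{Matrix models for circular
ensembles}, Int. Math. Res. Not. (2004), no.~50, 2665--2701.

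\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices
and their applications to spectral theory}, Ann. of Math. (2)
\textbf{158} (2003), 253--321.

\bibitem{R1} E. Ryckman, \emph{A spectral equivalence for Jacobi
matrices}, arXiv:math/0604515.

\bibitem{R2} E. Ryckman, \emph{A strong Szeg\H{o} theorem for Jacobi
matrices}, arXiv:math/0604478.

\bibitem{S} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle},
Parts 1 and 2, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{T} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Amer. Math. Soc., Providence, RI, 2000.

\end{thebibliography}

\end{document}
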